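\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\AO}{\mathcal{AO}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\simp}{\mathbf{\Delta}}

\title[Hypergraphic polytopes: a short proof]{Hypergraphic polytopes: a short proof of the face correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti, Bergeron and Machacek proved that the faces of a hypergraphic polytope, and the cones of its normal fan, are indexed by the acyclic orientations of the contractions of the hypergraph. We prove their theorem, in its original form, directly from the definitions. A linear functional determines a flat and an acyclic orientation at the same time, and one identity in a product of simplices gives both the normal cone and the injectivity of the correspondence. We also recover their geometric formula for the antipode of a hypergraph, without a sign reversing involution.
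\end{abstract}

\maketitle

\section{Introduction}

When a polytope is built from a combinatorial object, one hopes to read its faces from that object. Graphs are the model case: the faces of a graphical zonotope correspond to the acyclic orientations of the contractions of the graph (see Greene and Zaslavsky~\cite{GZ}). The same orientations appear in the formula of Humpert and Martin for the antipode of a graph~\cite{HM}, and Aguiar and Ardila explained this agreement geometrically~\cite{AA}.

For hypergraphs, Benedetti and Bergeron found the notion of orientation that governs the antipode~\cite{BB}. With Machacek, they then showed that it describes the normal fan of the hypergraphic polytope~\cite[Theorem 2.18]{BBM}. That is the theorem we prove here. The original proof writes the fan as a common refinement of normal fans of simplices, and uses a pair of maps between set compositions and orientations. A cone of the refinement can be presented as an intersection in many ways, so a six-step algorithm contracts hyperedges and resolves cycles until the presentation is acyclic. One must then show that the algorithm stops and preserves the cone.

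Several authors have returned to this result. Rehberg gave an elementary proof for the vertices~\cite[Proposition 3.9]{Reh}, and Bergeron and Pilaud gave a short argument for the vertices and edges~\cite[Section 2.2]{BP}. Karaboghossian described all faces by means of colorings compatible with an orientation~\cite[Section 3.4]{Kar}. The shortest route we know, and the closest to ours, is indicated by Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki~\cite[Section 2]{BGPPST}. They index faces by \emph{acyclic preorientations} of the uncontracted hypergraph, and note that this follows from a standard rule: the face of a Minkowski sum in a given direction is the sum of the faces of the summands in that direction.

We keep the idea, common to~\cite{BBM,Kar,BP,BGPPST}, of orienting each hyperedge by the extreme values of a functional. Our contribution is to remove two steps that the last route needs in order to reach the full theorem. First, the rule for Minkowski sums does not itself say when two sums of faces are equal or nested. For this one adds the uniqueness of the decomposition of a face, or the common refinement theorem~\cite[Proposition 7.12]{Zie}. We use none of these three results. We take preimages in the product of the simplices, a standard device for projections of polytopes~\cite[Section 7.1]{Zie}, and compare them factor by factor. Second, preorientations have to be matched with flats and orientations of contractions. We read the flat from the functional, so there is no intermediate model to translate. What remains is two lemmas of a few lines each and a comparison of definitions.

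Section~\ref{S:faces} contains the definitions and the whole proof, which relies on no outside result. In Section~\ref{S:antipode} we show that the same lemmas give the geometric interpretation of the antipode.

\section{Faces of Hypergraphic Polytopes}\label{S:faces}

Flats, orientations and their cones are defined as in~\cite{BBM}. Throughout, $n\ge 1$ and $G$ is a \emph{hypergraph} on $[n]=\{1,\dots,n\}$, that is, a set of subsets of $[n]$ of size at least two, called \emph{hyperedges}.

\subsection{Flats and orientations}

A \emph{set composition} $A\models[n]$ is an ordered partition $(A_1,\dots,A_k)$ of $[n]$ into $\ell(A)=k$ nonempty parts. Write $G|_A$ for the set of hyperedges of $G$ that lie inside a part of $A$.

\begin{definition}[Flat and contraction]
The hypergraphs $F=G|_A$ are the \emph{flats} of $G$. Let $[n]/F$ be the partition of $[n]$ into the connected components of $F$, isolated vertices included, and let $\overline U$ be the image of $U\subseteq[n]$ in $[n]/F$. The \emph{contraction} $G/F$ is the hypergraph on $[n]/F$ with hyperedges $\overline U$ for $U\in G\setminus F$.
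\end{definition}

\begin{definition}[Acyclic orientation]
An \emph{orientation} $\cO$ of $G/F$ splits each hyperedge of $G/F$ into an ordered pair $(\fa,\fb)$ of nonempty sets, of which $\fa$ is the \emph{head}. Merging the parts of $[n]/F$ that belong to a common head, transitively, gives a partition $[n]/\cO$ of $[n]$. The directed graph $D_\cO$ has vertex set $[n]/\cO$. It has an arrow from the class of $\fa$ to the class of $b$ for each $(\fa,\fb)\in\cO$ and $b\in\fb$. We call $\cO$ \emph{acyclic} when $D_\cO$ has no directed cycle, where loops count as cycles.
\end{definition}

The graph $D_\cO$ is written $(G/F)/\cO$ in~\cite{BBM}. Let $\mathfrak O(G/F)$ be the set of acyclic orientations of $G/F$, and put
\[
\AO=\bigsqcup_{F\text{ a flat of }G}\mathfrak O(G/F).
\]
The flat is always part of the data of an orientation.

We view $x\in\RR^n$ as a function on $[n]$. If it is constant on every hyperedge of $F$, it is a function on $[n]/F$. If it is also constant on every head of $\cO$, it is a function on $[n]/\cO$. For a nonempty subset $U$ of the domain of $x$, write
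\[
U^x=\{a\in U : x_a\ge x_b\text{ for all }b\in U\}.
\]

\begin{definition}[Orientation of a vector]
For $x\in\RR^n$, let $F_x=\{U\in G: U^x=U\}$ consist of the hyperedges on which $x$ is constant. This is the flat given by the level sets of $x$. Now $x$ is a function on $[n]/F_x$ that is constant on no hyperedge of $G/F_x$. Let $\cO_x$ be the orientation of $G/F_x$ in which each hyperedge $W$ has head $W^x$.
\end{definition}

The head of $\overline U$ is the image of $U^x$. Hence the sets $U^x$, for $U\in G$, determine both $F_x$ and $\cO_x$.

\begin{lemma}\label{lem:orient}
Let $F$ be a flat and $\cO$ an orientation of $G/F$.
\begin{enumerate}
\item[(a)] We have $\cO_x=\cO$ if and only if $x$ is a function on $[n]/\cO$ that strictly decreases along the arrows of $D_\cO$.
\item[(b)] Such an $x$ exists if and only if $\cO$ is acyclic.
\end{enumerate}
In particular, $\AO=\{\cO_x : x\in\RR^n\}$.
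\end{lemma}

\begin{proof}
Both conditions in (a) say that $x$ is constant on each hyperedge of $F$ and that, for each $(\fa,\fb)\in\cO$, it takes one value on $\fa$ and only smaller values on $\fb$. (This forces $F_x=F$, because each $\fb$ is nonempty.)

For (b), no function strictly decreases around a cycle. If there is no cycle, the number of vertices of $D_\cO$ reachable from a given vertex, itself included, strictly decreases along every arrow.
\end{proof}

\subsection{The polytope}

For nonempty $U\subseteq[n]$, let $\simp_U$ be the convex hull of the standard basis vectors $e_a\in\RR^n$ with $a\in U$.

\begin{definition}[Hypergraphic polytope]
The \emph{hypergraphic polytope} of $G$ is the Minkowski sum $P=P_G=\sum_{U\in G}\simp_U$. In other words, it is the image of the map
\[
\sigma\colon\prod_{U\in G}\simp_U\longrightarrow\RR^n,
\qquad (p_U)_{U\in G}\longmapsto\sum_{U\in G}p_U .
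\]
\end{definition}

Identify $x\in\RR^n$ with the linear functional $p\mapsto\sum_a x_ap_a$, and let $P^x$ be the set of points of $P$ where it is largest. The sets $P^x$ are the \emph{faces} of $P$; as in~\cite{BBM}, the empty face is left out. The \emph{normal cone} of a face $Q$ is $N(Q)=\{y\in\RR^n: Q\subseteq P^y\}$. These cones form the \emph{normal fan} $\mathcal N(P)$.

\begin{lemma}\label{lem:nested}
We have $P^x\subseteq P^y$ if and only if $U^x\subseteq U^y$ for all $U\in G$.
\end{lemma}

\begin{proof}
The value of $x$ at $p_U\in\simp_U$ is a weighted average of the $x_a$ with $a\in U$, so it is largest exactly when $p_U\in\simp_{U^x}$. The points $p_U$ vary independently, and therefore
\begin{equation}\label{eq:preimage}
\sigma^{-1}(P^x)=\prod_{U\in G}\simp_{U^x}.
\end{equation}
Since $\sigma$ maps onto $P$, an inclusion of faces is equivalent to the inclusion of their preimages. An inclusion of nonempty products holds exactly when it holds in each factor.
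\end{proof}

\subsection{Main theorem}

To $\cO\in\AO$ we attach the cone
\[
C_\cO=\left\{y\in\RR^n\ \middle|\
\begin{array}{l}
y_a=y_b\ \text{ if $a$ and $b$ lie in the same part of $[n]/\cO$}\\
y_a\ge y_b\ \text{ if $[a]\to[b]$ is an arrow of $D_\cO$}
\end{array}\right\},
\]
where $[a]$ is the part of $[n]/\cO$ containing $a$.

\begin{theorem}[{\cite[Theorem 2.18]{BBM}}]\label{thm:main}
For every hypergraph $G$ on $[n]$,
\[
\mathcal N(P_G)=\{C_\cO : \cO\in\AO\}.
\]
Moreover, $P^x\mapsto\cO_x$ is a bijection from the faces of $P_G$ to $\AO$, and the face corresponding to $\cO$ has normal cone $C_\cO$.
\end{theorem}

\begin{proof}
By definition, $y\in C_{\cO_x}$ means that
\begin{enumerate}
\item[(i)] $y$ is constant on each $U\in F_x$, and so is a function on $[n]/F_x$;
\item[(ii)] for each $U\in G\setminus F_x$, the function $y$ is constant on the head of $\overline U$ and is no larger on the rest of $\overline U$.
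\end{enumerate}
In (i) we have $U=U^x$, and in (ii) the head is the image of $U^x$. So in both cases the condition is that every element of $U^x$ maximizes $y$ on $U$. With Lemma~\ref{lem:nested}, this gives
\begin{equation}\label{eq:cone}
C_{\cO_x}=\{y : U^x\subseteq U^y\text{ for all }U\in G\}=N(P^x).
\end{equation}
As $x$ varies, $P^x$ runs over all faces, and $\cO_x$ runs over $\AO$ by Lemma~\ref{lem:orient}. This proves the description of the fan.

It remains to see that $P^x=P^y$ if and only if $\cO_x=\cO_y$. If $P^x=P^y$, then $U^x=U^y$ for all $U\in G$ by Lemma~\ref{lem:nested}, so $\cO_x=\cO_y$. If $\cO_x=\cO_y$, then $N(P^x)=N(P^y)$ by~\eqref{eq:cone}. This cone contains both $y$ and $x$, so $P^x\subseteq P^y\subseteq P^x$.
\end{proof}

\begin{example}
Writing sets as words, let $G=\{12,123,234\}$ and $x=(1,1,0,1)$. The three sets $U^x$ are $12$, $12$ and $24$, so $F_x=\{12\}$. The contraction has vertices $12,3,4$ and hyperedges $\{12,3\}$ and $\{12,3,4\}$, whose heads are $\{12\}$ and $\{12,4\}$. Thus $D_{\cO_x}$ consists of two arrows from $124$ to $3$. The face $P^x$ is the parallelogram $\simp_{12}+\simp_{12}+\simp_{24}$, and its normal cone is given by $y_1=y_2=y_4\ge y_3$. Starting from the orientation, the count in Lemma~\ref{lem:orient}(b) returns the vector $(2,2,1,2)$, which selects the same face.
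\end{example}

\begin{remark}
Two hyperedges of $G$ may have the same image in $G/F$. The proof is valid whether these copies are identified or kept apart. In the second case, Lemma~\ref{lem:orient} shows that an acyclic orientation gives them the same head.
\end{remark}

\section{The Antipode}\label{S:antipode}

The isomorphism classes of hypergraphs form a basis of a graded connected Hopf algebra over $\mathbb Q$; see~\cite[Section 2.2]{BBM}. The product is disjoint union. The coproduct sends $G$ to $\sum_{K\subseteq[n]}G|_K\otimes G|_{[n]\setminus K}$, where $G|_K$ is the hypergraph on $K$ formed by the hyperedges contained in $K$. The one outside result used in this section is Takeuchi's formula for the antipode~\cite{Tak}, which in this Hopf algebra reads
\begin{equation}\label{eq:takeuchi}
S(G)=\sum_{A\models[n]}(-1)^{\ell(A)}\,G|_A .
\end{equation}

Let $Q_\cO$ be the face corresponding to $\cO\in\AO$. The first expression for $a(G/F)$ below is due to Benedetti and Bergeron~\cite{BB}, who proved it with a sign reversing involution. The second is the geometric interpretation from~\cite{BBM}.

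\begin{corollary}
We have $S(G)=\sum_F a(G/F)\,F$, summed over the flats of $G$, where
\[
a(G/F)=\sum_{\cO\in\mathfrak O(G/F)}(-1)^{|[n]/\cO|}
=(-1)^n\sum_{\cO\in\mathfrak O(G/F)}(-1)^{\dim Q_\cO}.
\]
Thus $(-1)^na(G/F)$ is the combinatorial Euler characteristic of the union of the relatively open faces indexed by $\mathfrak O(G/F)$.
\end{corollary}

\begin{proof}
Encode $A\models[n]$ by the vector $x$ with value $-i$ on $A_i$, so that $G|_A=F_x$. Group the terms of~\eqref{eq:takeuchi} according to $\cO_x$. By Lemma~\ref{lem:orient}(a), the terms with $\cO_x=\cO$ correspond to the set compositions of the vertices of $D_\cO$ in which every arrow goes to a strictly later part.

For an acyclic directed graph $D$ with $m$ vertices, let $s(D)$ be the sum of $(-1)^{\ell(A)}$ over these compositions. Then $s(D)=(-1)^m$. This is a case of Stanley's reciprocity for order polynomials (see~\cite{Sta}), and we include the usual induction on sources. The case $m=0$ is clear. For $m>0$, the first part is any nonempty subset $B$ of the nonempty set $T$ of sources, so
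\[
s(D)=-\sum_{\emptyset\ne B\subseteq T}s(D-B)
=-\sum_{\emptyset\ne B\subseteq T}(-1)^{m-|B|}=(-1)^m .
\]
This proves the first expression.

By~\eqref{eq:preimage}, a functional $y$ is constant on $P^x$ exactly when it is constant on every set $U^x$, that is, when it is a function on $[n]/\cO_x$. Hence $\dim Q_\cO=n-|[n]/\cO|$, which gives the second expression.
\end{proof}

\begin{example}
Take $G=\{123,23\}$, an example from~\cite{BBM}, and record a face $P^x$ by the pair $(123^x,23^x)$. There are nine faces:
\[
\begin{array}{c|c|l}
\text{flat}&\text{dimension}&\text{faces}\\ \hline
G&2&(123,23)\\
\{23\}&1&(1,23),\ (23,23)\\
\emptyset&1&(12,2),\ (13,3)\\
\emptyset&0&(1,2),\ (1,3),\ (2,2),\ (3,3)
\end{array}
\]
Therefore $S(G)=-G+2\cdot\{23\}-2\cdot\emptyset$, where all three hypergraphs have vertex set $[3]$.
\end{example}

\end{document}
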